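\documentclass[reqno,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\GL}[1]{\mathrm{GL}_{#1}}
\newcommand{\SL}[1]{\mathrm{SL}_{#1}}
\newcommand{\SU}[1]{\mathrm{SU}_{#1}}
\newcommand{\Sp}[1]{\mathrm{Sp}_{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
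\newcommand{\ov}{\overline}

\begin{document}

\title[Twisted spinor $L$-series of genus $2$]{A short proof of the functional equation\\ for twisted spinor $L$-series of genus $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short classical proof of the functional equation, due to Krieg and Raum, for the spinor $L$-series of a cuspidal Siegel eigenform of genus $2$ and level one, twisted by any primitive Dirichlet character. We integrate the eigenform over an arithmetic quotient of $\SL{2}(\CC)$ against a theta series weighted by the character of a determinant. Poisson summation preserves the shape of this series, so one unfolding yields both sides of the equation.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the functional equation for Dirichlet twists of spinor $L$-series of genus $2$.

These twists are part of the input to the converse theorem for $\GL{4}$. They play this role in the transfer of Siegel eigenforms by Pitale, Saha and Schmidt \cite{PSS}.

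Andrianov \cite{An} treated the untwisted series by restricting the eigenform to hyperbolic $3$-space. Kohnen and Skoruppa \cite{KS} found a second integral, based on Fourier-Jacobi coefficients, which was adapted to twists in \cite{KKS,Ku} under additional hypotheses. Krieg and Raum \cite{KR} removed the last of these. Their proof uses Eisenstein series for extended paramodular groups, two separate Rankin-Selberg computations, and a non-vanishing theorem for Fourier-Jacobi coefficients of prime index. Much of the labor arises because the square of a primitive character need not be primitive. There are also approaches through representation theory. Piatetski-Shapiro \cite{PS} recast Andrianov's integral in terms of Bessel models, and Kuga and Tsuzuki \cite{KT} derived explicit functional equations from it by evaluating local zeta integrals. They assume that the character and the quadratic field have disjoint ramification, and the method requires a non-zero Bessel period for that field (compare \cite{Sa}). Finally, one can appeal to Arthur's classification, and hence to the trace formula (see \cite{Sch}).

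We return to Andrianov's method and prove the theorem of Krieg and Raum by one argument for all weights and conductors. The completed series $\ZZ_f^\chi$ is recalled in Definition~\ref{def:spinor}, and $G_\chi$ is the Gau\ss\ sum of $\chi$.

\begin{theorem}[Main Theorem]
Suppose that $\chi$ is a primitive Dirichlet character of conductor $N \ge 1$, and that $f \ne 0$ is a cusp form of weight $k$ for $\Sp{2}(\ZZ)$ and an eigenform of all Hecke operators. Then $\ZZ_f^\chi$ continues meromorphically to $\CC$, is entire if $N > 1$, and satisfies
\begin{gather*}
  \ZZ_f^\chi(s) = (-1)^k \, \frac{G_\chi^4}{N^2} \, \ZZ_f^{\ov\chi}(2k-2-s) \text{.}
\end{gather*}
\end{theorem}

The proof rests on two choices. Given an imaginary quadratic order $\cO$, we evaluate $f$ on the $\SL{2}(\CC)$-orbit of the lattice $\ZZ^2 + N\cO^2$. We then weight each vector in a theta series by $\chi$ of the determinant of its four integer coordinates. In Sections~\ref{sec:lattice} and~\ref{sec:siegel} we show that, at the cusp belonging to such a vector, the Fourier coefficients of $f$ are twisted additively by the inverse of that determinant modulo $N$. Section~\ref{sec:theta} contains the transformation law of the theta series. In Section~\ref{sec:integral} we unfold, and the additive twists add up to a Gau\ss\ sum. The resulting Dirichlet series is identified with the spinor $L$-series in Section~\ref{sec:spinor}. The character $\chi^2$ never occurs. The order need not be maximal and its discriminant need not be prime to $N$, so the non-vanishing we need follows from a minimal choice of Fourier index.

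The restriction to $\SL{2}(\CC)$ and the ideas of Section~\ref{sec:spinor} are Andrianov's; Lemma~\ref{la:hecke} is a variant of \cite[Theorem~2.4.1]{An}. In adelic terms, our integral amounts to a special choice of test data in \cite{PS}. The orders $\ZZ + N\cO$ are familiar from the theory of Bessel models \cite{Su}, and the behavior of $\chi \circ \det$ under the Fourier transform is familiar from \cite{Ko,GJ}. What appears to be new is the combination of the two. Apart from textbook facts on Siegel modular forms and Gau\ss\ sums, we quote only the correspondence between binary forms and ideals, the finite covolume of Bianchi groups, and Shimura's identity \eqref{eq:shimura} for Hecke eigenvalues.


\section{A symplectic lattice attached to a quadratic order}
\label{sec:lattice}

Write $e(x) := e^{2\pi i x}$, and write $u^*$ for an inverse of $u$ modulo $N$. Since $\chi$ is primitive, the Gau\ss\ sum $G_\chi := \sum_{u\,(N)} \chi(u)\, e(u/N)$ satisfies
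\begin{gather}
\label{eq:gauss}
  \sum_{u\,(N)} \ov\chi(u)\, e(nu/N) = \chi(n)\, G_{\ov\chi} \quad (n \in \ZZ)
  \qquad\text{and}\qquad
  G_\chi G_{\ov\chi} = \chi(-1)\, N \text{.}
\end{gather}
Note that $\chi(0) = 1$ if $N = 1$, and $\chi(0) = 0$ otherwise.

Let $\cO = \ZZ + \ZZ\omega$ be an order in an imaginary quadratic field $K \subset \CC$, with $\delta := \Im\omega > 0$. Its discriminant is $-4\delta^2$. By an \emph{ideal} we mean a non-zero fractional ideal of $\cO$. For a lattice $\fa \subset \CC$ of covolume $|\fa|$, put
\begin{gather*}
  \Delta_\fa(x_1,x_2) := \Im(\ov{x_1}\, x_2) / |\fa| \text{.}
\end{gather*}
A basis $x_1,x_2$ of $\fa$ is \emph{oriented} if $\Delta_\fa(x_1,x_2) = 1$. On $\fa \oplus \fa$, the function $\Delta_\fa$ is the determinant of the coordinates with respect to such a basis. An oriented basis also defines the positive definite matrix
\begin{gather*}
  T_\fa := \frac{\delta}{|\fa|}\, \big( \Re(\ov{x_i}\, x_j) \big)_{i,j} \text{,}
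  \qquad \det T_\fa = \delta^2 \text{,}
\end{gather*}
whose $\SL{2}(\ZZ)$-class depends only on $\fa$. A symmetric matrix is \emph{half-integral} if its quadratic form has integer coefficients, and \emph{primitive} if these are in addition coprime.

We use the classical correspondence between forms and ideals \cite[\S 7]{Cox} in the following shape. For a lattice $\fa \subset K$, the matrix $T_\fa$ is half-integral exactly if $\fa$ is an ideal, and primitive exactly if $\fa$ is an invertible ideal. Every primitive $T > 0$ of determinant $\delta^2$ arises in this way. The norm $|\fa|/\delta$ is multiplicative on invertible ideals.

Vectors are rows, and $\det(v,w) := v_1 w_2 - v_2 w_1$ for $v,w \in \CC^2$. Congruences between vectors or matrices are meant entrywise. For $0 \ne v \in K^2$ put $\fa_v := \cO v_1 + \cO v_2$. The group
\begin{gather*}
  \Gamma := \{ \gamma \in \SL{2}(\cO) \,:\, \gamma \equiv I \bmod N\cO \}
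\end{gather*}
has finite index in a Bianchi group, so it has finite covolume in $\SL{2}(\CC)$ \cite[Chapter~7]{EGM}. Its action $v \mapsto v\gamma$ preserves both $\fa_v$ and the class of $v$ modulo $N\fa_v$.

\begin{lemma}
\label{la:orbits}
Let $\fa$ be an invertible ideal and $u$ an integer prime to $N$. The vectors $v$ with $\fa_v = \fa$ and $\Delta_\fa(v) \equiv u \bmod N$ form exactly $\#\SL{2}(\ZZ/N\ZZ)$ orbits under $\Gamma$.
\end{lemma}

\begin{proof}
This is the number of classes in $(\fa/N\fa)^2$ of determinant $u$. We show that each class contains exactly one orbit of vectors with $\fa_v = \fa$.

Since $\SL{2}(\ZZ) \to \SL{2}(\ZZ/N\ZZ)$ is onto, each class contains a vector $v = (x_1, u x_2)$, where $x_1,x_2$ is an oriented basis of $\fa$. Changing $u$ modulo $N$, we may take it positive and prime to $[\fa : \cO x_1]$. The index $[\fa : \fa_v]$ divides both of these numbers, so $\fa_v = \fa$.

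Now suppose that $\fa_v = \fa_{v'} = \fa$ and $v \equiv v' \bmod N\fa$. Choose $w,w'$ with entries in $\fa^{-1}$ such that $\det(w,v) = \det(w',v') = 1$. After replacing $w'$ by $w + \det(w, v-v')\, w'$, we have in addition $w' \equiv w \bmod N\fa^{-1}$. Let $\sigma$ have rows $w,v$, and let $\sigma'$ have rows $w',v'$. The two columns of $\sigma^{-1}$ have entries in $\fa$ and $\fa^{-1}$, and the two rows of $\sigma' - \sigma$ have entries in $N\fa^{-1}$ and $N\fa$, respectively. Hence $\sigma^{-1}\sigma' = I + \sigma^{-1}(\sigma' - \sigma)$ lies in $\Gamma$. It maps $v$ to $v'$.
\end{proof}

The real symplectic form $\langle v,w \rangle := \Im\det(v,w)$ on $\CC^2$ is invariant under $\SL{2}(\CC)$. We call a basis $\ell_1,\ldots,\ell_4$ of a lattice in $\CC^2$ \emph{symplectic} if
\begin{gather*}
  \big( \langle \ell_i, \ell_j \rangle \big)_{i,j} = N\delta\, J \text{,}
  \qquad J := \begin{pmatrix} 0 & I \\ -I & 0 \end{pmatrix} \text{,}
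\end{gather*}
and we call a lattice symplectic if it has such a basis. The lattice
\begin{gather*}
  L := \ZZ^2 + N(\cO \oplus \cO)
\end{gather*}
is stable under $\Gamma$. It has the symplectic basis $(1,0)$, $(N\omega,0)$, $(0,-N\ov\omega)$, $(0,1)$. The congruence in the next lemma is the reason for choosing it.

\begin{lemma}
\label{la:cusp}
Let $0 \ne v \in K^2$ and $\fa = \fa_v$, and suppose that $\Delta_\fa(v)$ is prime to $N$. Then $L$ has a symplectic basis such that $\ell_3,\ell_4 \in \CC v$ and the numbers $x_j := \det(\ell_j,v)$, $j = 1,2$, form an oriented basis of $\fa$. Moreover, $\det(\ell_1,\ell_2)$ is an integer, and
\begin{gather*}
  \det(\ell_1,\ell_2)\, \Delta_\fa(v) \equiv 1 \bmod N \text{.}
\end{gather*}
\end{lemma}

\begin{proof}
Consider the map $\ell \mapsto \det(\ell,v)$ on $L$. Its image is $\ZZ v_1 + \ZZ v_2 + N\fa = \fa$, because $v_1,v_2$ is a basis of $\fa/N\fa$. Its kernel $L \cap \CC v$ is an isotropic direct summand of rank $2$, and is therefore spanned by the last two vectors of a symplectic basis. Then $x_1,x_2$ is a basis of $\fa$. We orient it by changing the signs of $\ell_2$ and $\ell_4$ if necessary.

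The number $\det(\ell_1,\ell_2) \in \cO$ has imaginary part $\langle \ell_1,\ell_2 \rangle = 0$, so it is an integer. Choose $w_j \in \ZZ^2$ with $\ell_j \equiv w_j \bmod N\cO$. Then $x_j \equiv \det(w_j,v) \bmod N\fa$. Since $\Delta_\fa$ is alternating and $N\cO \cap \ZZ = N\ZZ$, we obtain
\begin{gather*}
  1 = \Delta_\fa(x_1,x_2) \equiv \det(w_1,w_2)\, \Delta_\fa(v) \equiv \det(\ell_1,\ell_2)\, \Delta_\fa(v) \bmod N \text{.}
  \qedhere
\end{gather*}
\end{proof}


\section{Siegel modular forms as functions of lattices}
\label{sec:siegel}

Let $f(Z) = \sum_{T} a(T)\, e(\tr TZ)$ be a cusp form of weight $k$ for $\Sp{2}(\ZZ) \subset \GL{4}(\ZZ)$. We write $Z = X + iY$, and set $a(T) = 0$ unless $T$ is positive definite and half-integral. Recall from \cite{Fr} that
\begin{gather}
\label{eq:coefficients}
  a(U T U^\top) = (\det U)^k\, a(T) \quad \big(U \in \GL{2}(\ZZ)\big) \text{,}
  \qquad a(T) = O\big( (\det T)^{k/2} \big) \text{.}
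\end{gather}
On Siegel's fundamental domain, $X$ and $Y^{-1}$ are bounded, and $f$ decays exponentially in $\tr Y$.

Identify $\CC^2$ with $\RR^4$ by $(x,y) \mapsto (\Re x, \Im x, \Im y, \Re y)$. This preserves the Euclidean norm $\|\cdot\|$ and turns $\langle v,w \rangle$ into $v J w^\top$. Given a symplectic lattice $\Lambda$, write a symplectic basis as the rows of a real matrix $M = \left(\begin{smallmatrix} A & B \\ C & D \end{smallmatrix}\right)$. Then $(N\delta)^{-1/2} M \in \Sp{2}(\RR)$, and we set
\begin{gather*}
  F(\Lambda) := (N\delta)^k \det(iC + D)^{-k} f(Z) \text{,}
  \qquad Z = (iA + B)(iC + D)^{-1} \text{.}
\end{gather*}
By the modularity of $f$, this is independent of the basis. We have $|F(\Lambda)| = (\det Y)^{k/2} |f(Z)|$.

The group $\SU{2}$ acts on $\RR^4$ by orthogonal symplectic matrices. These fix the point $iI$, so they multiply $F$ by a character. As $\SU{2}$ is perfect, we conclude that $F(\Lambda\kappa) = F(\Lambda)$ for all $\kappa \in \SU{2}$.

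\begin{lemma}
\label{la:bounded}
For each $\eta > 0$, the product $|F(\Lambda)| \sum_{v \in \Lambda} e^{-\eta \|v\|^2}$ is bounded on the set of symplectic lattices.
\end{lemma}

\begin{proof}
Choose the basis so that $Z$ lies in Siegel's fundamental domain. The normalized Gram matrix
\begin{gather*}
  (N\delta)^{-1} M M^\top = \begin{pmatrix} Y + X Y^{-1} X & X Y^{-1} \\ Y^{-1} X & Y^{-1} \end{pmatrix}
\end{gather*}
has entries $O(\tr Y)$. It is symplectic, so the same holds for its inverse, and its least eigenvalue is $\gg (\tr Y)^{-1}$. Hence the sum is $O\big((\tr Y)^2\big)$, and the decay of $f$ gives the claim.
\end{proof}

For $z \in \CC$ and $h > 0$, put $n(z) := \left(\begin{smallmatrix} 1 & z \\ 0 & 1 \end{smallmatrix}\right)$ and $g_{z,h} := n(z) \diag(h^{1/2}, h^{-1/2})$. Let $dz$ be the Lebesgue measure on $\CC$. We next compute the constant term of $F$ at a cusp.

\begin{lemma}
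\label{la:constantterm}
Let $\Lambda$ have a symplectic basis $\ell_j = (x_j,y_j)$, where $x_3 = x_4 = 0$ and $x_1,x_2$ is an oriented basis of a lattice $\fa$. Put $\rho := \det(\ell_1,\ell_2)$. If $\fc \subset \CC$ is a lattice such that $\Lambda\, n(z) = \Lambda$ for all $z \in \fc$, then
\begin{gather*}
  \frac{1}{|\fc|} \int_{\CC/\fc} F(\Lambda g_{z,h})\, dz
  = \Big( \frac{h|\fa|}{N\delta} \Big)^k \sum_{r > 0} a(r T_\fa)\, e(r\rho/N)\, e^{-4\pi r h |\fa| / N} \text{.}
\end{gather*}
Here $r$ runs over the positive real numbers for which $r T_\fa$ is half-integral.
\end{lemma}

\begin{proof}
For this basis, $C = 0$, $D^{-1} = A^\top/(N\delta)$, $\det A = |\fa|$ and $T_\fa = \delta A A^\top / |\fa|$. The rows of $A$ are $(\Re x_j, \Im x_j)$ and those of $B$ are $(\Im y_j, \Re y_j)$. Since $\rho$ is real, this gives
\begin{gather*}
  |\fa| \tr(A^{-1} B) = \Re(x_1 y_2 - x_2 y_1) = \rho \text{.}
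\end{gather*}
Multiplication by $g_{z,h}$ replaces $A$, $B$, $D$ by $h^{1/2} A$, $h^{-1/2}(B + A S_z)$, $h^{-1/2} D$, where $S_z = \left(\begin{smallmatrix} \Im z & \Re z \\ \Re z & -\Im z \end{smallmatrix}\right)$. Therefore
\begin{gather*}
  F(\Lambda g_{z,h})
  = \Big( \frac{h|\fa|}{N\delta} \Big)^k \sum_T a(T)\,
    e\Big( \frac{1}{N\delta} \tr\big( A^\top T A\, (ihI + A^{-1}B + S_z) \big) \Big) \text{.}
\end{gather*}
The mean over $\CC/\fc$ is the limit of the means over large discs, which we may take termwise by absolute convergence. As $S_z$ runs through all symmetric matrices of trace zero, only the terms with scalar $A^\top T A$ survive. Write $A^\top T A = r\delta|\fa|\, I$. Then $T = r\delta^2 T_\fa^{-1}$, which is equivalent to $r T_\fa$ under $\left(\begin{smallmatrix} 0 & 1 \\ -1 & 0 \end{smallmatrix}\right)$, and the argument of $e$ equals $r(2ih|\fa| + \rho)/N$.
\end{proof}


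\section{Twisted theta series}
\label{sec:theta}

For an invertible ideal $\fb$, an element $g \in \SL{2}(\CC)$ and $t > 0$, define
\begin{gather*}
  \theta_{\fb,\chi}(g,t) := \sum_{v \in \fb \oplus \fb} \chi\big(\Delta_\fb(v)\big)\, \exp\Big( -\frac{\pi t\, \|vg\|^2}{N|\fb|} \Big) \text{.}
\end{gather*}
As a function of $g$, this is left invariant under $\Gamma$.

\begin{proposition}
\label{prop:theta}
We have
\begin{gather*}
  \theta_{\fb,\chi}(g,t) = \frac{G_\chi}{G_{\ov\chi}}\, t^{-2}\, \theta_{\ov\fb,\ov\chi}(g,1/t) \text{.}
\end{gather*}
\end{proposition}

\begin{proof}
Write $\Delta = \Delta_\fb$. In integer coordinates on $\fb \oplus \fb$, this is the quadratic form $m_1 m_4 - m_2 m_3$. Its polarization
\begin{gather*}
  \beta(v,w) := \Delta(v+w) - \Delta(v) - \Delta(w) = -\langle v, \ov w \rangle / |\fb|
\end{gather*}
is unimodular. Thus the lattice $N(\fb \oplus \fb)$, of covolume $N^4 |\fb|^2$, has the dual $\{ \ov w / (N|\fb|) : w \in \fb \oplus \fb \}$ with respect to $\langle \cdot,\cdot \rangle$. Since $g$ preserves this form, the Fourier transform of $e^{-\pi\eta\|vg\|^2}$ with respect to it is $\eta^{-2} e^{-\pi\|vg\|^2/\eta}$. Poisson summation on each class $v \in (\fb/N\fb)^2$ gives
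\begin{gather*}
  \theta_{\fb,\chi}(g,t) = (Nt)^{-2} \sum_{w \in \fb \oplus \fb} H(w) \exp\Big( -\frac{\pi\, \|\ov w g\|^2}{t N |\fb|} \Big) \text{,}
  \qquad
  H(w) := \sum_{v\,(N)} \chi\big(\Delta(v)\big)\, e\Big( -\frac{\beta(v,w)}{N} \Big) \text{.}
\end{gather*}
For $u$ prime to $N$, we have $\sum_{v\,(N)} e(u\Delta(v)/N) = N^2$ and
\begin{gather*}
  u\Delta(v) - \beta(v,w) \equiv u\Delta(v - u^* w) - u^* \Delta(w) \bmod N \text{.}
\end{gather*}
Applying \eqref{eq:gauss} twice, we find
\begin{gather*}
  H(w) = \frac{N^2}{G_{\ov\chi}} \sum_{u\,(N)^\times} \ov\chi(u)\, e\Big( -\frac{u^* \Delta(w)}{N} \Big)
       = N^2\, \frac{G_\chi}{G_{\ov\chi}}\, \ov\chi\big( -\Delta(w) \big) \text{.}
\end{gather*}
The claim follows, because $-\Delta_\fb(w) = \Delta_{\ov\fb}(\ov w)$.
\end{proof}


\section{An integral representation for Andrianov's series}
\label{sec:integral}

For an invertible ideal $\fb$ and $m \ge 1$, set
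\begin{gather}
\label{eq:cb}
  c_\fb(m) := \sum_{nj = m} j^{k-2} \sum_{\substack{\fa \subseteq \fb \text{ ideal} \\ [\fb : \fa] = j}} a(n T_\fa) \text{.}
\end{gather}
These numbers grow at most polynomially by \eqref{eq:coefficients}. If $x_1,x_2$ is an oriented basis of $\fa$, then $\ov{x_1}, -\ov{x_2}$ is one of $\ov\fa$. Hence \eqref{eq:coefficients} with $U = \diag(1,-1)$ shows that
\begin{gather}
\label{eq:sign}
  c_{\ov\fb}(m) = (-1)^k c_\fb(m) \text{.}
\end{gather}
For large $\Re s$ and for $t > 0$, define
\begin{align*}
  \DD_{\fb,\chi}(s) &:= (2\pi/N)^{-2s}\, \Gamma(s)\, \Gamma(s-k+2) \sum_{m \ge 1} \chi(m)\, c_\fb(m)\, m^{-s} \text{,}
\\
  \psi_{\fb,\chi}(t) &:= \sum_{m \ge 1} \chi(m)\, c_\fb(m)\, W(m,t) \text{,}
  \qquad
  W(m,t) := \int_0^\infty e^{-2\pi(my + t/y)/N}\, y^{k-3}\, dy \text{.}
\end{align*}
Since $my + t/y \ge \sqrt{mt} + (y + t/y)/2$, the second series converges absolutely and decays faster than any power of $t$ as $t \to \infty$. Integrating first over $t$ and then over $y$, we obtain, for large $\Re s$,
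\begin{gather}
\label{eq:mellin}
  \int_0^\infty \psi_{\fb,\chi}(t)\, t^{s-k+2}\, \frac{dt}{t} = (2\pi/N)^{k-2}\, \DD_{\fb,\chi}(s) \text{.}
\end{gather}

In the rest of this section we assume that
\begin{gather}
\label{eq:minimal}
  a(nT) = 0 \quad \text{for all $n \ge 1$ and all primitive $T$ with $\det T < \delta^2$.}
\end{gather}
This will be arranged in Section~\ref{sec:spinor} by the choice of $\cO$. If an ideal $\fa$ is not invertible, then $T_\fa$ is a proper multiple of a primitive matrix. In that case \eqref{eq:minimal} gives $a(r T_\fa) = 0$ for all $r > 0$.

On $\SL{2}(\CC)$ we use the Haar measure $dg = h^{-3}\, dz\, dh\, d\kappa$, where $g = g_{z,h}\kappa$ and $\SU{2}$ has volume $1$.

\begin{theorem}
\label{thm:integral}
Assume \eqref{eq:minimal}, and put $C_0 := \delta\, (2N\delta)^{2-k}\, \#\SL{2}(\ZZ/N\ZZ)$. For every invertible ideal $\fb$,
\begin{gather*}
  \int_{\Gamma \backslash \SL{2}(\CC)} F(Lg)\, \big( \theta_{\fb,\chi}(g,t) - \chi(0) \big)\, dg
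  = C_0\, G_{\ov\chi}\, \psi_{\fb,\chi}(t) \text{.}
\end{gather*}
\end{theorem}

\begin{proof}
The quotient has finite volume, and a non-zero integer multiple of $\fb \oplus \fb$ lies in $L$. By Lemma~\ref{la:bounded}, the integral remains finite when every term of the integrand is replaced by its absolute value. We may therefore unfold it along the $\Gamma$-orbits of non-zero vectors $v \in \fb \oplus \fb$.

Fix such a vector, and put $\fa := \fa_v$, $j := [\fb : \fa]$ and $u := \Delta_\fa(v)$. Its weight is $\chi(\Delta_\fb(v)) = \chi(ju)$, so we may assume that $u$ is prime to $N$. Choose $\sigma \in \SL{2}(\CC)$ with second row $v$. The stabilizer of $v$ in $\SL{2}(\CC)$ consists of the matrices
\begin{gather*}
  \sigma^{-1} n(z)\, \sigma = I + z \begin{pmatrix} v_1 v_2 & v_2^2 \\ -v_1^2 & -v_1 v_2 \end{pmatrix} \text{.}
\end{gather*}
Such a matrix belongs to $\Gamma$ exactly if $z$ lies in the ideal $\fc := \{ z : z\fa^2 \subseteq N\cO \}$. We substitute $g = \sigma^{-1} g_{z,h} \kappa$, so that $\|vg\|^2 = 1/h$. The contribution of the orbit of $v$ becomes
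\begin{gather}
\label{eq:orbit}
  \chi(ju) \int_0^\infty \exp\Big( -\frac{\pi t}{N|\fb| h} \Big) \int_{\CC/\fc} F(L\sigma^{-1} g_{z,h})\, dz\, \frac{dh}{h^3} \text{.}
\end{gather}

The first coordinate of $\ell\sigma^{-1}$ is $\det(\ell,v)$, and $\sigma^{-1}$ preserves determinants. By Lemma~\ref{la:cusp}, we can thus apply Lemma~\ref{la:constantterm} to $\Lambda = L\sigma^{-1}$, with the ideal $\fa$ and with $\rho \equiv u^* \bmod N$. If $\fa$ is not invertible, the inner integral vanishes by \eqref{eq:minimal}, and so do the terms of \eqref{eq:cb} that belong to $\fa$.

Suppose that $\fa$ is invertible. Then $T_\fa$ is primitive, so $r$ runs over the positive integers. Furthermore, $\fc = N\fa^{-2}$ has covolume $N^2\delta^3/|\fa|^2$. With $h = y/(2|\fb|)$ and $|\fa| = j|\fb|$, the expression \eqref{eq:orbit} turns into
\begin{gather*}
  \delta\, (2N\delta)^{2-k}\, j^{k-2} \sum_{n \ge 1} \chi(ju)\, e(nu^*/N)\, a(n T_\fa)\, W(nj,t) \text{.}
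\end{gather*}
By Lemma~\ref{la:orbits}, each unit $u$ modulo $N$ occurs for $\#\SL{2}(\ZZ/N\ZZ)$ orbits with the given ideal $\fa$. By \eqref{eq:gauss},
\begin{gather*}
  \sum_{u\,(N)^\times} \chi(ju)\, e(nu^*/N) = \chi(nj)\, G_{\ov\chi} \text{.}
\end{gather*}
Summing over $\fa \subseteq \fb$ and collecting the terms with $nj = m$ gives the assertion.
\end{proof}

\begin{corollary}
\label{cor:functionalequation}
Assume \eqref{eq:minimal}, and put $\varepsilon_\chi := (-1)^k G_\chi^4/N^2$. Then $\DD_{\fb,\chi}$ continues meromorphically to $\CC$, is entire if $N > 1$, and satisfies
\begin{gather*}
  \DD_{\fb,\chi}(s) = \varepsilon_\chi\, \DD_{\fb,\ov\chi}(2k-2-s) \text{.}
\end{gather*}
\end{corollary}

\begin{proof}
By \eqref{eq:gauss}, we have $\varepsilon_\chi = (-1)^k (G_\chi/G_{\ov\chi})^2$, and hence $\varepsilon_\chi \varepsilon_{\ov\chi} = 1$. The number
\begin{gather*}
  P := \chi(0)\, C_0^{-1} \int_{\Gamma \backslash \SL{2}(\CC)} F(Lg)\, dg
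\end{gather*}
does not depend on $\fb$. It vanishes unless $N = 1$, in which case both Gau\ss\ sums equal $1$. Integrate Proposition~\ref{prop:theta} against $F(Lg)$, apply Theorem~\ref{thm:integral} to both sides, and use \eqref{eq:sign}. This yields
\begin{gather*}
  \psi_{\fb,\chi}(t) - \varepsilon_\chi\, t^{-2}\, \psi_{\fb,\ov\chi}(1/t) = P\, (t^{-2} - 1) \text{.}
\end{gather*}
Replacing $\fb$ by $\ov\fb$ multiplies the left hand side by $(-1)^k$. Thus $P = 0$ for odd $k$, and $P = \varepsilon_\chi P$ in all cases. Now split the integral \eqref{eq:mellin} at $t = 1$:
\begin{gather*}
  (2\pi/N)^{k-2}\, \DD_{\fb,\chi}(s)
  = \int_1^\infty \big( \psi_{\fb,\chi}(t)\, t^{s-k+2} + \varepsilon_\chi\, \psi_{\fb,\ov\chi}(t)\, t^{k-s} \big) \frac{dt}{t}
    - \frac{P}{s-k+2} - \frac{\varepsilon_\chi P}{k-s} \text{.}
\end{gather*}
The integral is entire in $s$. The substitution $s \mapsto 2k-2-s$ interchanges $s-k+2$ and $k-s$, and the corollary follows.
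\end{proof}


\section{Andrianov's series and the spinor $L$-function}
\label{sec:spinor}

The Hecke operators are normalized as in \cite{An}. In terms of the standard block triangular coset representatives, they are given by
\begin{gather}
\label{eq:heckeoperator}
  \big( f | T(m) \big)(Z) = m^{2k-3} \sum_{D} (\det D)^{-k} \sum_{S} f\big( m\, (D^\top)^{-1} Z D^{-1} + S \big) \text{.}
\end{gather}
There is one $D$ for each lattice between $m\ZZ^2$ and $\ZZ^2$; its rows form a basis of that lattice, and $\det D > 0$. The matrix $S$ runs over the rational symmetric matrices with $SD$ integral, modulo integral ones. From now on, suppose that $f \ne 0$ and $f | T(m) = \lambda_f(m) f$ for all $m$.

\begin{definition}
\label{def:spinor}
For a prime $p$, let
\begin{gather*}
  Q_p(x) := 1 - \lambda_f(p)\, x + \big( \lambda_f(p)^2 - \lambda_f(p^2) - p^{2k-4} \big) x^2 - \lambda_f(p)\, p^{2k-3} x^3 + p^{4k-6} x^4 \text{.}
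\end{gather*}
The twisted spinor $L$-series of $f$ and its completion are
\begin{gather*}
  Z_f^\chi(s) := \prod_p Q_p\big( \chi(p) p^{-s} \big)^{-1} \text{,}
  \qquad
  \ZZ_f^\chi(s) := (2\pi/N)^{-2s}\, \Gamma(s)\, \Gamma(s-k+2)\, Z_f^\chi(s) \text{.}
\end{gather*}
\end{definition}

The function $\lambda_f$ is multiplicative, and Shimura \cite{Sh} showed that $\sum_{\nu \ge 0} \lambda_f(p^\nu)\, x^\nu = (1 - p^{2k-4} x^2)/Q_p(x)$. As formal Dirichlet series, we therefore have
\begin{gather}
\label{eq:shimura}
  Z_f^\chi(s) = \sum_{m \ge 1} \chi(m)\, c(m)\, m^{-s} \text{,}
  \qquad
  c(m) := \sum_{q^2 \mid m} q^{2k-4}\, \lambda_f(m/q^2) \text{.}
\end{gather}

\begin{lemma}
\label{la:hecke}
For every invertible ideal $\fb$ and every $m \ge 1$, we have $c_\fb(m) = a(T_\fb)\, c(m)$.
\end{lemma}

\begin{proof}
Comparing the coefficients of index $T = T_\fb$ in \eqref{eq:heckeoperator} gives
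\begin{gather*}
  \lambda_f(m)\, a(T) = m^{2k-3} \sum_D (\det D)^{-k}\, a\big( DTD^\top/m \big) \sum_S e\big( \tr(DTD^\top S)/m \big) \text{,}
\end{gather*}
where only those $D$ occur for which $DTD^\top/m$ is half-integral. We may take $D = \diag(d_1,d_2)\, U$ with $U \in \SL{2}(\ZZ)$ and $d_1 \mid d_2 \mid m$. Then $S$ is subject to $s_{11}, s_{12} \in d_1^{-1}\ZZ$ and $s_{22} \in d_2^{-1}\ZZ$. Let $t_1 x^2 + t_2 xy + t_3 y^2$ be the quadratic form of $UTU^\top$. That of $DTD^\top/m$ has coefficients $d_1^2 t_1/m$, $d_1 d_2 t_2/m$ and $d_2^2 t_3/m$. Hence $D$ occurs with a non-zero inner sum exactly if
\begin{gather*}
  m \mid d_1 t_1 \text{,} \qquad m \mid d_2 t_2 \text{,} \qquad m \mid d_2 t_3 \text{,}
\end{gather*}
and then the inner sum equals $d_1^2 d_2$.

Put $n := d_1$ and $j := m/n$. Since $T$ is primitive, the three conditions are equivalent to $d_2 = m$ and $j \mid t_1$. If $d_2 = m$, the matrix $D/n = \diag(1,j)\, U$ describes a sublattice $\fa \subseteq \fb$ with cyclic quotient of order $j$, and each such sublattice arises once. We have $DTD^\top/m = n T_\fa$, and $T_\fa$ has coefficients $t_1/j$, $t_2$, $j t_3$. So $j \mid t_1$ says that $\fa$ is an ideal. As $m^{2k-3} (nm)^{-k} n^2 m = j^{k-2}$, we arrive at
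\begin{gather*}
  \lambda_f(m)\, a(T_\fb) = \sum_{nj = m} j^{k-2} \sum_{\substack{\fa \subseteq \fb \text{ ideal} \\ \fb/\fa \,\cong\, \ZZ/j\ZZ}} a(n T_\fa) \text{.}
\end{gather*}
Every ideal contained in $\fb$ is uniquely of the form $q\fa$, where $q \ge 1$ is an integer and $\fa \subseteq \fb$ has cyclic quotient. Since $T_{q\fa} = T_\fa$ and $[\fb : q\fa] = q^2 [\fb : \fa]$, the claim follows from \eqref{eq:cb} and \eqref{eq:shimura}.
\end{proof}

It remains to choose $\cO$ and $\fb$.

\begin{proof}[Proof of the Main Theorem]
Since $f \ne 0$, there are pairs $(T,m)$ with $T$ primitive, $m \ge 1$ and $a(mT) \ne 0$. Among them, choose one with $\det T$ minimal and, subject to this, with $m$ minimal. Let $\cO$ be the order of discriminant $-4\det T$, and let $\fb$ be an invertible ideal with $T_\fb = T$. Then \eqref{eq:minimal} holds by the minimality of $\det T$.

Consider the sum \eqref{eq:cb} for $c_\fb(m)$. Every term with $\fa \ne \fb$ has $n < m$. It vanishes by the minimality of $m$ if $\fa$ is invertible, and by \eqref{eq:minimal} otherwise. Lemma~\ref{la:hecke} now shows that
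\begin{gather*}
  a(T)\, c(m) = c_\fb(m) = a(mT) \ne 0 \text{,}
\end{gather*}
so $a(T) \ne 0$. By the same lemma and \eqref{eq:shimura}, the series $Z_f^\chi(s)$ converges absolutely for large $\Re s$, and
\begin{gather*}
  \ZZ_f^\chi = a(T)^{-1}\, \DD_{\fb,\chi} \text{,}
  \qquad
  \ZZ_f^{\ov\chi} = a(T)^{-1}\, \DD_{\fb,\ov\chi} \text{.}
\end{gather*}
The theorem follows from Corollary~\ref{cor:functionalequation}.
\end{proof}


\end{document}
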